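# Recursive Penrose process with collisions in Reissner-Nordström-AdS black hole spacetimes: Black hole bombs with no mirror and their exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chains of particle decays around a Reissner-Nordström-anti-de Sitter (AdS) black hole are known to give a black hole bomb only if a mirror is added and backreaction is ignored. We show that both restrictions disappear when the particles may also collide, and we find the exact threshold. Let all particles obey $|e|\le\kappa m$. Each nonextremal black hole has a critical ratio $\kappa_*$, which for small black holes is given by $(\kappa_*-1)/(\kappa_*+1)=[(M-Q)/(M+Q)]^{1/3}$. For $\kappa<\kappa_*$, no sequence of decays and collisions of test particles, radial or not, gives a bomb, with or without a mirror. For every $\kappa>\kappa_*$, we construct a cycle with no mirror whose energy grows exponentially inside a fixed volume. We then extend the cycle to exact solutions of the Einstein-Maxwell equations with thin shells. In these solutions an arbitrarily small seed releases an energy independent of the seed, in a time logarithmic in its size. For large $\kappa$, this energy can be brought arbitrarily close to the limit $Q^2/2r_+$ set by the area theorem.

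## I. Introduction

In the Penrose process a particle breaks up near a black hole, one fragment falls in with negative energy, and the other leaves with more energy than its parent [1]. The process also works for charged particles around a static charged black hole [2], and decays can be replaced by collisions [3]. Since the horizon area cannot decrease [4], the available electric energy is at most $Q^2/2r_+$ [5]. Nakao, Okawa, and Maeda showed that a collision of two self-gravitating shells can release almost all of it in the asymptotically flat case [6].

For waves, sending the amplified output back to the black hole produces an instability, the black hole bomb [7,8]. In AdS spacetimes no mirror is needed, and the nonlinear evolution leads to a hairy black hole [9].

For particles, confinement by a mirror was introduced by Kokubu, Li, Wu, and Yu [10], and Zaslavskii showed that it can give a bomb [11]. Feiteira, Lemos, and Zaslavskii studied two decay scenarios in Reissner-Nordström-AdS spacetimes [12]. They found a bomb with a mirror but none without it, because the volume occupied by the particles grows faster than their energy. They later updated the black hole mass and charge after each decay, found a finite gain, and concluded that backreaction rules out a bomb [13]. Other stepwise treatments find that much of the available energy is lost to horizon growth [14,15].

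Our aim is to decide when classical particles can make a bomb, allowing every decay and collision compatible with the conservation laws. The answer depends on one number, the critical charge-to-mass ratio $\kappa_*$ defined in Eq. (4). Below it, test particles make no bomb. Above it there is a bomb that needs no mirror, uses bounded charge-to-mass ratios, and survives exact backreaction. We take the decay at rest at a turning point from Refs. [10–12], and the collision law for shells from Langlois, Maeda, and Wands [16]. To our knowledge, the threshold, the cycle, and the resulting nonlinear instability are new.

The paper is arranged as follows. Section II gives the equations of motion and defines $\kappa_*$. Section III specifies the allowed processes and explains why decays alone fail. Section IV treats $\kappa<\kappa_*$, Sec. V treats $\kappa>\kappa_*$, and Sec. VI includes backreaction. Section VII concludes, and three appendices supply details. We set $G=c=1$.

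## II. Line element, equations of motion, and the critical ratio

### A. Line element

The metric and the electric potential are

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=\frac{r^2}{l^2}+1-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad \varphi=\frac Qr . \tag{1}
$$

We assume $Q>0$ and a nonextremal horizon $r_+$, so that $f'(r_+)>0$. We write $y=\sqrt f$, and use $y_b=y(r_b)$, $\varphi_b=\varphi(r_b)$, and so on, for values at a labeled radius.

### B. Equations of motion

A particle with mass $m$, charge $e$, energy $E$, angular momentum $J$, and radial momentum $P=p^r$ obeys

$$
X\equiv E-e\varphi>0,\qquad P^2=X^2-f\left(m^2+\frac{J^2}{r^2}\right). \tag{2}
$$

Radial motion is allowed where $E\ge U$, with

$$
U=my+e\varphi,\qquad U'=\frac{Q}{r^2}\,(mk-e),\qquad k(r)\equiv\frac{r^2y'}{Q}=-\frac{dy}{d\varphi}. \tag{3}
$$

So a particle at rest is pushed outward if $e/m>k(r)$, is pulled inward if $e/m<k(r)$, and is in equilibrium if $e/m=k(r)$. Such equilibria were studied in Ref. [17].

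### C. Equilibrium points and the critical ratio

The function $k$ is positive, diverges at $r_+$ and at infinity, and has a single critical point, a minimum at a radius $r_m$ (Appendix A). For $\kappa>k(r_m)$, the equation $k(r)=\kappa$ thus has two roots $r_b(\kappa)<r_w(\kappa)$. They are the top of the potential barrier and the bottom of the potential well for a particle with $e/m=\kappa$. We define $\kappa_*$ by

$$
\mathcal G(\kappa_*)=0,\qquad \mathcal G(\kappa)\equiv\kappa\left(\frac{Q}{r_b}-\frac{Q}{r_w}\right)-\sqrt{f(r_b)}-\sqrt{f(r_w)} . \tag{4}
$$

Appendix A shows that $\mathcal G$ is strictly increasing and has exactly one zero. It also shows that, for $l\to\infty$ at fixed $M>Q$,

$$
\frac{\kappa_*-1}{\kappa_*+1}\to\left(\frac{M-Q}{M+Q}\right)^{1/3}. \tag{5}
$$

Equation (4) has a simple meaning. Dropping a particle with $e/m=-\kappa$ from rest at $r_b$ extracts the energy $\varphi_b-y_b/\kappa$ per unit charge. Storing positive charge at rest at $r_w$ costs $\varphi_w+y_w/\kappa$ per unit charge. The difference is $\mathcal G/\kappa$.

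## III. Conditions for decays and collisions

### A. Conditions

A $\kappa$-process starts with finitely many particles and has finitely many events in any finite interval of $t$. At an event, any finite set of particles may turn into any other, provided four-momentum and charge are conserved. Every particle has a future-directed causal momentum and obeys $|e|\le\kappa m$. Neutral massless particles are allowed. A mirror, if present, is a static sphere that reverses the radial momentum of outgoing particles.

On a fixed background, a bomb is a process whose energy in a fixed region $r_+<R_1\le r\le R_2$ grows without bound. Its energy per unit volume then diverges, which is the criterion of Ref. [12].

With backreaction the energy is necessarily finite, for waves as well as for particles. There a bomb means an instability: arbitrarily small seeds transfer at least a fixed energy $E_*>0$ from the black hole to a fixed region.

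### B. Why decays alone fail

At the outer turning point $r_t$ of a radially moving particle one has $U'\ge0$, i.e., $e\le mk(r_t)$. Hence

$$
E\le m\,(ry)'\big|_{r_t},\qquad (ry)'\simeq \frac{2r}{l}\quad\text{for large } r . \tag{6}
$$

In a chain of decays, $m$ never exceeds the initial mass. If the turning points stay away from the horizon, $E\to\infty$ therefore forces $r_t\to\infty$ and $E=O(r_t)$. The enclosed volume grows as $2\pi l r_t^2$, so the energy per unit volume tends to zero.

The absence of a bomb found in Ref. [12] thus holds for any such radial chain. Equation (6) also shows that $r_t$ grows at least linearly with $E/m$, which corrects the estimates of $r_t$ given there for both scenarios. A confined bomb must create rest mass, and this requires collisions.

## IV. Penrose process with $\kappa<\kappa_*$: No black hole bomb

### A. A quantity that never increases

In this section $r_b$ and $r_w$ are evaluated at $\kappa_*$. Put

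$$
\omega_*=\varphi_b-\frac{y_b}{\kappa_*}=\varphi_w+\frac{y_w}{\kappa_*}.
$$

The function $\varphi-y/\kappa_*$ decreases with $r$, and the minimum of $\varphi+y/\kappa_*$ on $r\ge r_b$ is attained at $r_w$. Therefore

$$
|\varphi-\omega_*|\le \frac{y}{\kappa_*}\qquad\text{for } r\ge r_b . \tag{7}
$$

Equation (4) gives $\kappa_*\varphi_b>y_b+y_w>2y_b$. Since $\varphi$ decreases and $y$ increases with $r$,

$$
k\ge\kappa_*,\qquad \kappa_*\varphi>2y\qquad\text{for } r_+<r\le r_b . \tag{8}
$$

For $r_+<r\le r_b$, define

$$
C=\frac{y_b+\kappa_*(\varphi-\varphi_b)}{y},\qquad S=\sqrt{C^2-1},\qquad N=y_b\exp\left(-\kappa_*\int_{\varphi_b}^{\varphi}\frac{d\varphi}{y}\right). \tag{9}
$$

Here $C$ is the Lorentz factor of a particle with $e/m=-\kappa_*$ dropped from rest at $r_b$.

Let $u=X/y$, $w=P/y$, and $p_\perp=J/r$ be the energy, radial momentum, and transverse momentum of a particle in the static frame, and let $q=e/\kappa_*$. To each particle we assign

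$$
L=\begin{cases}E-\omega_*e, & r\ge r_b,\\[2pt] N\,(Cu+Sw+q), & r\le r_b.\end{cases} \tag{10}
$$

The two expressions agree at $r_b$. The first is a constant of the motion. For the second, with $\sigma$ the parameter for which $p^\mu=dx^\mu/d\sigma$, Appendix B gives the identity

$$
\begin{aligned}
-\frac{r^2}{QN}\frac{dL}{d\sigma}={}&\frac{k-\kappa_*}{S}\,(Cw+Su)^2+\frac{\kappa_*}{2S}\,\big[S(u-q)+(C+1)w\big]^2\\
&+\frac{\kappa_*S}{2}\,(m^2-q^2)+S\left(\frac{\kappa_*}{2}-\frac y\varphi\right)p_\perp^2 .
\end{aligned} \tag{11}
$$

Every term on the right is nonnegative, by Eq. (8) and $|q|\le m$. As $L$ is continuous, it never increases along a worldline.

At a given point $L$ is linear in the four-momentum and the charge, so its sum is conserved at every event. Reflection at a mirror does not increase it, because $S\ge0$. Reflection of massless particles at infinity leaves it unchanged. Hence the sum $\mathcal L(t)$ of $L$ over all particles at time $t$ obeys $\mathcal L(t)\le\mathcal L(0)$.

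### B. The energy bound

Let $\kappa<\kappa_*$. For $r\ge r_b$ we have $L=X+e(\varphi-\omega_*)$ and $|e|\le\kappa X/y$, so Eq. (7) gives

$$
\left(1-\frac{\kappa}{\kappa_*}\right)X\le L\le\left(1+\frac{\kappa}{\kappa_*}\right)X . \tag{12}
$$

For $r<r_b$ we have $Cu+Sw\ge m$ and $Cu+Sw\ge(C-S)u$, so

$$
L\ge\left(1-\frac{\kappa}{\kappa_*}\right)N(C-S)\,\frac Xy>0 .
$$

Thus $L$ is positive everywhere, and on any region $r\ge R>r_+$ it bounds a fixed multiple of $X$. On that region $X$ in turn bounds fixed multiples of $m$, $|e|$, and $|E|$.

We conclude that, **for $\kappa<\kappa_*$, every $\kappa$-process of test particles, with or without a mirror, obeys**

$$
\sum_{r\ge R}\big(|E|+|e|+m\big)\le K\,\mathcal L(0)\qquad\text{for all } t\ge0, \tag{13}
$$

where $K$ depends only on $R$, $\kappa$, and the background. There is no bomb. If the initial particles lie in $r\ge r_b$, Eq. (12) shows more precisely that $\sum_{r\ge r_b}X$ never exceeds $(\kappa_*+\kappa)/(\kappa_*-\kappa)$ times its initial value.

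## V. Penrose process with $\kappa>\kappa_*$: Black hole bomb with no mirror

### A. The particles

Choose $\kappa_*<\kappa'<\kappa_p<\kappa$. Set $r_i=r_b(\kappa')$ and $r_2=r_w(\kappa')$, and choose any $r_1$ with $r_m<r_1<r_2$. All particles move on one radial line, and they are of three kinds.

The *probe* has $e/m=\kappa_p$ and starts from rest at $r_i$. Its energy per unit charge is $\omega_p=\varphi_i+y_i/\kappa_p$. Since $k\le\kappa'<\kappa_p$ on $[r_i,r_2]$, it oscillates between the simple turning points $r_i$ and $r_t>r_2$. It crosses $r_1$ and $r_2$ with nonzero velocity.

Two *reservoirs* sit in equilibrium at $r_j$, $j=1,2$, with masses $\mu_j$ and ratios $e/m=k_j\le\kappa'$. Their energies per unit charge are

$$
\omega_j=\varphi_j+\frac{y_j}{k_j}. \tag{14}
$$

We have $\omega_1>\omega_2>0$, because $(\varphi+y/k)'=-yk'/k^2<0$ for $r>r_m$.

The *odd particles*, in the terminology of Ref. [12], are produced at rest at $r_i$ with $e/m=-\kappa_o$. They fall into the black hole, since for them $U'>0$. The inequality $\mathcal G(\kappa')>0$ says that $\varphi_i-y_i/\kappa'>\omega_2$. So we can choose $0<\kappa_o\le\kappa'$ such that

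$$
\omega_2<\omega_o<\omega_1,\qquad \omega_o\equiv\varphi_i-\frac{y_i}{\kappa_o}. \tag{15}
$$

An odd particle has energy $-\kappa_o\omega_o<0$ per unit mass. Equation (15) is the only step that uses $\kappa>\kappa_*$.

### B. Collisions and the creation of rest mass

Let $T_j(s)$ be the collision in which reservoir $j$ loses a mass $s$, of either sign, while remaining at rest with ratio $k_j$. By the conservation laws the probe keeps its momentum $P$, so the reservoirs do not act as mirrors. Its other parameters change as

$$
e\to e+sk_j,\qquad E\to E+sk_j\omega_j,\qquad m^2\to m^2+2su_j+s^2, \tag{16}
$$

where $u_j=(E-e\varphi_j)/y_j$ is evaluated before the collision.

Under $T_1(s)$ the pair $(u_1,u_2)$ increases by $s(1,c_{21})$, and under $T_2(s)$ it increases by $s(c_{12},1)$, where

$$
c_{21}=\frac{y_1+k_1(\varphi_1-\varphi_2)}{y_2},\qquad c_{12}=\frac{y_2-k_2(\varphi_1-\varphi_2)}{y_1}. \tag{17}
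$$

The two operations do not commute. We exploit this with a closed loop, a familiar device in control theory. The sequence $T_1(a),T_2(b),T_1(-a),T_2(-b)$ restores $e$, $E$, and both reservoirs, but it changes $m^2$ by

$$
\begin{aligned}
&(2au_1+a^2)+\big[2b(u_2+ac_{21})+b^2\big]+\big[a^2-2a(u_1+a+bc_{12})\big]+\big[b^2-2b(u_2+b)\big]\\
&\qquad=2h\,ab,\qquad h\equiv c_{21}-c_{12}.
\end{aligned} \tag{18}
$$

Since $2ky=-df/d\varphi$, Eq. (17) gives

$$
y_1y_2h=f_1-f_2-\tfrac12(\varphi_1-\varphi_2)\left(\frac{df}{d\varphi}\Big|_1+\frac{df}{d\varphi}\Big|_2\right).
$$

The part of $f$ that is a quadratic polynomial in $\varphi$ cancels in this expression. Only the term $r^2/l^2$ contributes, and it gives

$$
h=\frac{(r_2-r_1)^3(r_1+r_2)}{l^2\,r_1r_2\,y_1y_2}>0 . \tag{19}
$$

So the cosmological constant both confines the probe and lets this loop turn its energy of motion into rest mass.

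### C. The cycle

For $\nu>0$, define $\gamma_1$ and $\gamma_2$ by

$$
k_1\gamma_1+k_2\gamma_2=\kappa_o-\nu\kappa_p,\qquad k_1\omega_1\gamma_1+k_2\omega_2\gamma_2=\kappa_o\omega_o-\nu\kappa_p\omega_p . \tag{20}
$$

By Eq. (15), both are positive at $\nu=0$. We fix $\nu>0$ small enough that they remain positive. For $\epsilon>0$, put

$$
\lambda=1+\nu\epsilon,\qquad g_j=\epsilon\gamma_j,\qquad \mu_j=\gamma_j/\nu .
$$

The cycle begins with a probe of unit mass at rest at $r_i$. It decays there into an odd particle of mass $\epsilon$ and a new probe of mass $1-\epsilon$, both at rest. The new probe has $e=\kappa_p+\epsilon\kappa_o$ and $E=\kappa_p\omega_p+\epsilon\kappa_o\omega_o$.

The probe then makes two oscillations, crossing the reservoirs in the order $1,2,2,1,1,2,2,1$. At these eight crossings the transfers $s$ are

$$
a,\quad b,\quad 0,\quad -a,\quad 0,\quad -b-g_2,\quad 0,\quad -g_1 . \tag{21}
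$$

This amounts to the loop of Eq. (18), followed by $T_2(-g_2)$ and $T_1(-g_1)$.

By Eq. (20), the probe ends with $e=\lambda\kappa_p$ and $E=\lambda\kappa_p\omega_p$. By Eqs. (16) and (18), it ends with $m=\lambda$ if we take

$$
b=\frac{\lambda^2-(1-\epsilon)^2+2g_1u_1+2g_2u_2-g_1^2-g_2^2-2c_{12}g_1g_2}{2ha}, \tag{22}
$$

with $u_j$ evaluated just after the decay. The probe then comes to rest at $r_i$, and the reservoir masses are $\mu_j+g_j=\lambda\mu_j$. The initial state has been reproduced, multiplied by $\lambda$.

It remains to check that every step is allowed. We require that

- all masses are positive and all ratios obey $|e|/m<\kappa$;
- the probe crosses $r_1$ and $r_2$ with $P\ne0$;
- its orbits end at simple turning points close to $r_i$ and $r_t$.

These are open conditions, and they hold when $a=b=\epsilon=0$. Fix first a small $a$ with $0<a<\mu_1$. Then Eq. (22) gives $b=O(\epsilon)$, so the conditions hold for all sufficiently small $\epsilon>0$. We fix such an $\epsilon$.

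### D. The black hole bomb

Multiplying all masses and charges by $\lambda$ leaves the trajectories unchanged. So the cycle repeats forever, with a fixed duration $T$. By Eq. (20), if the first probe has mass $\eta_0$, the energy of the probe and the reservoirs at $t=nT$ is

$$
\mathcal E(nT)=\eta_0\,\frac{\kappa_o\omega_o}{\nu}\,\lambda^n . \tag{23}
$$

These three particles never leave a fixed neighborhood of $[r_i,r_t]$.

We conclude that, **for every $\kappa>\kappa_*$, there is a $\kappa$-process with no mirror whose energy inside a fixed volume grows exponentially in time**, at the rate $T^{-1}\ln\lambda$. Together with Sec. IV, this shows that $\kappa_*$ is the exact threshold.

## VI. Penrose process with exact backreaction

### A. Self-gravitating shells

We now replace each particle by a spherical shell of charged dust. Between the shells the metric is exactly of the form (1). For each shell, let

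$$
E=M_{\rm out}-M_{\rm in},\qquad e=Q_{\rm out}-Q_{\rm in},\qquad X=E-\frac{e\bar Q}{r},
$$

where a bar denotes the mean of the values on its two sides. The junction condition [18] is

$$
\sqrt{f_{\rm in}+\dot r^2}-\sqrt{f_{\rm out}+\dot r^2}=\frac mr, \tag{24}
$$

with $m$ constant and a dot denoting a proper time derivative. The two square roots equal $X/m\pm m/2r$, so $P=m\dot r$ obeys

$$
P^2=X^2-m^2F,\qquad F=\bar f-\frac{m^2}{4r^2}. \tag{25}
$$

At an event, the sums of $E$ and of $e$ are conserved, because the innermost and outermost regions are unchanged. There is one further condition [16]. Let $\vartheta$ be the boost angle between the static frames on the two sides of a shell. Then the sum of $\vartheta$ over the incoming shells must equal its sum over the outgoing shells. This is equivalent to local conservation of energy and momentum.

The rapidity of a shell in either static frame is $\operatorname{arcsinh}(\dot r/y)$, so Eq. (24) gives

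$$
\sinh\vartheta=\frac{P}{r\,y_{\rm in}y_{\rm out}} . \tag{26}
$$

Shells at rest have $\vartheta=0$. A decay at rest therefore satisfies the condition automatically, and by Eq. (24) it conserves rest mass. When the probe crosses a reservoir that stays at rest, the condition says that $P/(y_{\rm in}y_{\rm out})$ is the same for the probe before and after.

### B. One cycle

At the start of a cycle the state is specified by $z=(M,Q,\mu_1,\mu_2,\eta)$. The region just inside the probe has parameters $(M,Q)$. The probe is at rest at $r_i$, with mass $\eta$ and charge $\kappa_p\eta$. The reservoirs are static at $r_j$, with masses $\eta\mu_j$.

We keep $r_i$, $r_j$, $\kappa_p$, $\kappa_o$, $a$, $\epsilon$, and $\lambda$ at the values chosen in Sec. V for the initial black hole $(M_0,Q_0)$. We measure $m$, $e$, $E$, and $P$ in units of $\eta$. Equation (25) divided by $\eta^2$, and the crossing condition divided by $\eta$, are then smooth in $z$ up to and including $\eta=0$. At $\eta=0$ they reduce to Eq. (2) and to continuity of $P$.

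A reservoir is static if $P^2=dP^2/dr=0$ at $r_j$. At $\eta=0$ these equations read $X=my_j$ and $e=mk_j$, and they are nondegenerate in $(E,e)$. For small $\eta$ they therefore fix $E$ and $e$ smoothly, given the mass and either one of the adjacent regions.

Each crossing can now be solved in three steps.

1. Lower the reservoir mass by $\eta s$. The static conditions fix its new energy and charge.
2. Conservation of $E$ and $e$ fixes those of the probe, and hence the regions on its two sides.
3. The crossing condition fixes the new $P$, and Eq. (25) fixes the new $m$, on the branch that is regular at $\eta=0$.

This is a smooth deformation of $T_j(s)$. A reservoir remains exactly static between crossings, since its adjacent regions do not change. The decay, with an odd shell of mass $\epsilon\eta$ and charge $-\epsilon\kappa_o\eta$, is likewise smooth in $z$.

Apply the decay and the sequence (21), regarding $(b,g_1,g_2)$ as unknowns. We impose three conditions on the final probe: mass $\lambda\eta$, charge $\lambda\kappa_p\eta$, and $P^2(r_i)=0$.

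Section V solves these conditions at $z_0=(M_0,Q_0,\gamma_1/\nu,\gamma_2/\nu,0)$. There they are equivalent to prescribing $(m^2,e,E)$. The Jacobian of $(m^2,e,E)$ with respect to $(b,g_1,g_2)$ is block triangular, with determinant

$$
\pm2ha\,k_1k_2(\omega_1-\omega_2)\neq0 .
$$

By the implicit function theorem there is a smooth solution for all $z$ in a neighborhood $\mathcal V$ of $z_0$.

We shrink $\mathcal V$ so that the open conditions of Sec. V C hold throughout it. We can also ensure that the odd shells enter the black hole without meeting other shells (Appendix C). For $\eta>0$ the cycle is then an exact solution of the Einstein-Maxwell equations. It maps $z$ to

$$
M'=M+E_o,\qquad Q'=Q-\epsilon\kappa_o\eta,\qquad \mu_j'=\frac{\mu_j+g_j(z)}{\lambda},\qquad \eta'=\lambda\eta . \tag{27}
$$

Here $E_o$ is the energy of the odd shell. For $\mathcal V$ small enough, $\tfrac12\epsilon\kappa_o\omega_o\eta\le-E_o\le2\epsilon\kappa_o\omega_o\eta$, and the cycle lasts less than $2T$ in the time of the outermost region.

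### C. The black hole bomb with backreaction

At $\eta=0$ the functions $g_j$ do not depend on $\mu_1$ or $\mu_2$. Hence, uniformly in $\mathcal V$,

$$
g_j(z)=\epsilon\gamma_j+O\big(|M-M_0|+|Q-Q_0|+\eta\big).
$$

Start from $z_0$, with its last entry replaced by a seed mass $\eta_0>0$. Iterate Eq. (27) as long as $\eta_n=\lambda^n\eta_0\le\eta_*$, where $\eta_*$ is to be chosen.

While the states remain in $\mathcal V$, summing a geometric series gives $|M_n-M_0|+|Q_n-Q_0|\le K_1\eta_*$. The deviations $d_n=|\mu_{j,n}-\gamma_j/\nu|$ then obey

$$
d_{n+1}\le\frac{d_n+K_2\eta_*}{\lambda},\qquad\text{so that}\qquad d_n\le\frac{K_2\eta_*}{\lambda-1}.
$$

The constants $K_1$ and $K_2$ depend on neither $\eta_0$ nor $n$. By induction, the states never leave $\mathcal V$ if $\eta_*$ is small enough, and this choice of $\eta_*$ is independent of the seed.

Let $n_*$ be the last index with $\eta_n\le\eta_*$, so that $\eta_{n_*}>\eta_*/\lambda$. For every $\eta_0\le\eta_*/2\lambda$,

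$$
M_0-M_{n_*}\ge\frac{\kappa_o\omega_o}{2\nu}\,(\eta_{n_*}-\eta_0)\ge E_*\equiv\frac{\kappa_o\omega_o\,\eta_*}{4\nu\lambda},\qquad t\le\frac{2T}{\ln\lambda}\,\ln\frac{\eta_*}{\eta_0}. \tag{28}
$$

The total mass is conserved, so this energy is now held by the probe and the reservoirs.

We conclude that, **for every $\kappa>\kappa_*$, there are exact solutions with no mirror in which an arbitrarily small seed transfers at least $E_*$ from the black hole to a fixed region, in a time of order $\ln(1/\eta_0)$.**

The decays can be stopped at this stage. Let the probe cross both reservoirs with $s=0$ and reach its outer turning point. All three shells are then at rest, and time reflection continues their motion periodically. What remains is a black hole with permanent hair, of the general kind envisaged in Ref. [12].

### D. The maximum yield

The horizon radius cannot decrease [4], so the black hole mass cannot fall below $r_+/2+r_+^3/2l^2=M_0-Q_0^2/2r_+$. We now show that a bomb can approach this limit.

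Take $\kappa'$ large, so that $r_i=r_b(\kappa')$ is as close to $r_+$ as desired. Run the cycle up to $\eta=\eta_{n_*}$. Then wait a fixed number of the periodic oscillations just described, so that all odd shells have entered the black hole.

Now let the probe decay at rest at $r_i$ into two shells of mass $\eta/2$, the inner one having charge $-Q_{n_*}$. The region between them is uncharged. By Eq. (24), its value of $y$ at $r_i$ differs from $y_i$ by $O(\eta)$. Its mass parameter is therefore

$$
M_f=M_0-\frac{Q_0^2}{2r_i}+O(\eta). \tag{29}
$$

For the inner shell, $X=E+Q_{n_*}^2/2r$ increases inward while $F$ decreases. So it falls in and leaves a Schwarzschild-AdS black hole of mass $M_f$.

For the outer shell, $X'$ is positive and of order one on $[r_i,r_2]$, whereas $(m\sqrt F)'=O(\eta)$. So it moves outward, and we let it merge with each reservoir in turn. A merger with a reservoir of mass $\mu=O(\eta)$ gives

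$$
m'^2=m^2+\mu^2+2m\mu\,\Gamma,
$$

where the relative Lorentz factor $\Gamma$ obeys $m\Gamma=O(1)$. Thus $m$ stays between $\eta/2$ and $O(\sqrt\eta)$, while $X$ changes by $O(\eta)$, and the outward motion continues.

The single remaining shell has

$$
X=\frac{Q_0^2}{2}\left(\frac1{r_i}-\frac1r\right)+O(\eta).
$$

By Eq. (25), it stays between $r_i-O(\eta)$ and a radius of order $lM_0/\eta$. In this last stage all ratios $|e|/m$ are at most of order $Q_0/\eta$. Since $\eta_*/\lambda<\eta\le\eta_*$, neither bound depends on the seed. Moreover, $\eta_*$ can be taken as small as we wish.

We conclude that, **for every $\delta>0$, there are a ratio $\kappa$ and a radius $R$ such that arbitrarily small seeds release more than $Q_0^2/2r_+-\delta$, in logarithmic time, with all matter confined to $r\le R$.**

### E. Synopsis

Table I collects the results.

| Process | Background | Outcome |
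|---|---|---|
| Radial decays only, no mirror | fixed | no bomb |
| Any process with $\kappa<\kappa_*$, with or without a mirror | fixed | bounded energy, Eq. (13) |
| Cycle with $\kappa>\kappa_*$, no mirror | fixed | exponential growth in a fixed volume, Eq. (23) |
| Cycle with $\kappa>\kappa_*$, no mirror | exact backreaction | finite release from any small seed, Eq. (28) |
| Cycle and final decay, large $\kappa$, no mirror | exact backreaction | release arbitrarily close to $Q_0^2/2r_+$, Eq. (29) |

*Table I. Outcomes of the recursive Penrose process around a nonextremal Reissner-Nordström-AdS black hole.*

## VII. Conclusions

Every nonextremal charged Reissner-Nordström-AdS black hole can be made into a bomb by classical particles, with no mirror, once their charge-to-mass ratio may exceed $\kappa_*$. The negative results of Refs. [12,13] concern chains of decays, which cannot replenish rest mass. Collisions remove this obstacle. Backreaction limits the total yield, as it does for waves, but it does not remove the instability.

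The threshold is not the one that energy considerations alone suggest. States with $E<e\varphi(r_+)$, the particle analogue of superradiant states, exist as soon as $\kappa>\inf_r y/[\varphi(r_+)-\varphi]$. This value is strictly smaller than $\kappa_*$, because $\omega_*<\varphi(r_+)$. For $l\to\infty$ it tends to $r_+/Q$, which obeys Eq. (5) with the exponent $1/2$ in place of $1/3$. For a small, weakly charged black hole the two values are $2M/Q$ and $3M/Q$. Between them such states exist, but no classical process of test particles can fill them without bound.

Our results have limits. The absence of a bomb for $\kappa<\kappa_*$ is proved on a fixed background, whereas its existence for $\kappa>\kappa_*$ is proved with backreaction as well. We have not treated $\kappa=\kappa_*$, extremal black holes, or nonspherical perturbations of the shells. As in the earlier work, the outcome of each event is chosen among those allowed by the conservation laws. Whether a given microscopic interaction produces the instability remains open.

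## Appendix A: The function $k$ and the critical ratio

In terms of $\varphi$,

$$
f=\frac{Q^2}{l^2\varphi^2}+1-\frac{2M}{Q}\varphi+\varphi^2,
$$

so $f_{\varphi\varphi}>0$ and $f_{\varphi\varphi\varphi}<0$. Since $f_\varphi<0$ at the horizon, $f_\varphi<0$ throughout the exterior, and $k=-f_\varphi/2y$ is positive. It diverges at the horizon, and it grows as $r^2/lQ$ at infinity.

Next, $dk/d\varphi=-W/4y^3$, with $W=2ff_{\varphi\varphi}-f_\varphi^2$. We have $W_\varphi=2ff_{\varphi\varphi\varphi}<0$. Also $W<0$ at the horizon, and $W\to+\infty$ as $\varphi\to0$. So $W$ has exactly one zero, which is the minimum $r_m$ of $k$.

Using $y_w-y_b=\int_{\varphi_w}^{\varphi_b}k\,d\varphi$, we can write

$$
\mathcal G(\kappa)=\int_{\varphi_w}^{\varphi_b}(\kappa-k)\,d\varphi-2y_b .
$$

As $\kappa$ grows from $k(r_m)$, the integral increases from zero to infinity, while $y_b$ decreases. So $\mathcal G$ is strictly increasing and has a unique zero.

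Now let $l\to\infty$ at fixed $\beta=M/Q>1$ and fixed $\kappa>\beta$. From $k=(M+r^3/l^2-Q^2/r)/(Qy)$ one finds $r_w\to\infty$ and $r_w/l\to0$. Hence $\varphi_w\to0$ and $y_w\to1$. At the barrier, $\beta-\varphi_b=\kappa y_b$ and $y_b^2=(\beta-\varphi_b)^2-(\beta^2-1)$ in the limit. Therefore

$$
\mathcal G\to\kappa\beta-1-(\kappa^2+1)\sqrt{\frac{\beta^2-1}{\kappa^2-1}} .
$$

This limit is strictly increasing in $\kappa$. It vanishes when $\beta=\kappa(\kappa^2+3)/(3\kappa^2+1)$, for which $\beta\pm1=(\kappa\pm1)^3/(3\kappa^2+1)$. By monotonicity, $\kappa_*$ converges to this zero, which gives Eq. (5).

## Appendix B: Derivation of Eq. (11)

Write $D=(r^2/Q)\,d/d\sigma$. The Lorentz force equation in the static frame gives

$$
Du=w(e-ku),\qquad Dw=u(e-ku)+\frac y\varphi\,p_\perp^2,\qquad D\varphi=-yw,\qquad Dy=kyw .
$$

Equation (9) then gives

$$
DC=-(\kappa_*+kC)w,\qquad DS=\frac CS\,DC,\qquad DN=\kappa_*wN .
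$$

With $Z=Cw+Su$ and $e=\kappa_*q$, it follows that

$$
\frac{DL}{N}=-\frac kS Z^2+\kappa_*B+S\frac y\varphi\,p_\perp^2,\qquad B=(C-1)uw+\left(S-\frac CS\right)w^2+q(w+Z).
$$

Expanding and using $C^2-S^2=1$, one obtains

$$
B-\frac{Z^2}{S}+\frac S2\,(u^2-w^2-q^2)=-\frac{1}{2S}\big[S(u-q)+(C+1)w\big]^2 .
$$

Eliminating $B$ and substituting $u^2-w^2=m^2+p_\perp^2$ gives Eq. (11).

## Appendix C: Motion of the odd shells

Fix $r_e$ slightly below $r_+$, with $f<0$ and $f'>0$ on $[r_e,r_+)$. For small $\mathcal V$, the surface $r=r_e$ is spacelike and lies inside the black hole in every region that it meets. It cannot influence the exterior, so it is enough to construct the solution on $r\ge r_e$.

At $\eta=0$, an odd particle has a simple turning point at $r_i$. It has $P\ne0$ on $[r_e,r_i)$, since $X$ increases inward while $f$ decreases. Both properties persist for small $\eta$.

In the advanced time $v=t+\int dr/f$ of either adjacent region,

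$$
\dot v=\left(\frac Xm\pm\frac m{2r}-\dot r\right)^{-1},
$$

which is regular at the horizon for an ingoing shell. So the shell reaches $r_e$ in a finite advanced time, along a curve $v(r)$ that depends continuously on $z$.

In the region between two consecutive odd shells, their trajectories are uniformly close to two copies of one curve, displaced by $T$ in $v$. For small $\mathcal V$ they do not meet.

Finally, in the middle of a cycle the probe turns at $r_i+O(\epsilon)$. By then the odd particle, whose test trajectory does not depend on $\epsilon$, is a finite distance below $r_i$. For $\epsilon$ and $\mathcal V$ small, these two shells do not meet either.
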